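\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

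\title[Finite tensor categories of dimension $pq$ and $p^2$]{Finite tensor categories whose dimension is a product of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify finite tensor categories in characteristic zero whose Frobenius-Perron dimension is a product of two primes, without assuming semisimplicity. Such a category is either a fusion category or the representation category of a Taft algebra. In particular, a quasi-Hopf algebra of dimension $pq$ with $p\ne q$ is semisimple, and a nonsemisimple one of dimension $p^2$ is twist equivalent to a Taft algebra. We also show that a fusion subcategory of prime index in a nonsemisimple integral finite tensor category contains all the simple objects. The main tool is a class equation which requires neither semisimplicity nor a fiber functor.
\end{abstract}

\maketitle

\section{Introduction}

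The classification of Hopf algebras of a given dimension over an algebraically closed field of characteristic zero starts with the theorem of Kac and Zhu \cite{Z}: a Hopf algebra of prime dimension is a group algebra. In dimension $p^2$ there are only group algebras and Taft algebras, by the work of Masuoka, Andruskiewitsch--Schneider and Ng (\cite{M,AS,N1}). Semisimple Hopf algebras of dimension $pq$, $p\ne q$, are group algebras or their duals (\cite{EG1,GW}). That there are no others was shown for many pairs of primes in \cite{EG2,N2,N3}, and recently in general by Zhen, Liu and Yu \cite{ZLY}.

The same problem can be posed for finite tensor categories of a given Frobenius-Perron dimension, and hence for quasi-Hopf algebras. Fusion categories of dimension $p$ and $p^2$ were classified in \cite{ENO1}, and those of dimension $pq$ in \cite{EGO}. Much less is known without semisimplicity. The paper \cite{EG3} classifies the categories whose simple objects are invertible and form a group of prime order, and \cite{E} gives partial results on the conjecture that a category of prime dimension is pointed. The difficulty is the absence of a fiber functor. For a nonsemisimple Hopf algebra $H$ of odd dimension, Radford's formula and the trace of the squared antipode produce a nontrivial grouplike element in $H$ or $H^*$, and the classical arguments begin with this element. For a tensor category there is no such starting point.

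Our aim is to solve the problem for all finite tensor categories whose dimension is a product of two primes. Namely, we prove (Theorem \ref{main}) that
\begin{quote}
{\it a nonsemisimple finite tensor category whose Frobenius-Perron dimension is a product of at most two primes is the representation category of a Taft algebra.}
\end{quote}
No fiber functor, pivotal structure or integrality is assumed. The proof does not use \cite{N1} or \cite{ZLY}. We also prove a result valid in every dimension: if a nonsemisimple integral finite tensor category $\B$ has a fusion subcategory $\A$ of prime index, then all simple objects of $\B$ lie in $\A$ (Theorem \ref{index}).

We start from the idea of Etingof and Gelaki \cite{EG4} that the place of a fiber functor can be taken by the action functor to the category $\End(\M)$ of right exact endofunctors of an exact module category $\M$, since this functor sends projective objects to projective objects. We apply it to $\M=\B$. Projective objects of $\End(\M)$ satisfy a symmetry of traces, which yields a module of dimension $\FPdim(\B)$ over the Grothendieck ring whose character is divisible by $\FPdim(\B)$. This module replaces $H^*$, viewed as a module over the character ring of $H$. It leads to a nonsemisimple analog of the class equation of Kac and Zhu (\cite{Z,L}). We then adapt three arguments from group theory: Burnside's argument with algebraic integers (used for fusion categories in \cite{ENO3}), a count of Frobenius type, and a lower bound for degrees in the spirit of \cite{FT}.

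The paper is organized as follows. Section 2 collects background material and proves the symmetry of traces. In Section 3 we derive the class equation, and in Section 4 we apply it to subcategories of prime index. In Section 5 we treat categories without proper tensor subcategories and complete the classification.

\begin{remark} 1. The theorem shows that a nonsemisimple category of dimension $pq$ has only invertible simple objects. This fails for three primes, as the small quantum group $u_\zeta(\mathfrak{sl}_2)$ of dimension $p^3$ shows.

2. Characteristic zero is necessary, since the group algebra of $\Z/pq$ is not semisimple in characteristic $p$.
\end{remark}

\section{Preliminaries}

\subsection{Finite tensor categories}\label{facts}
We work over an algebraically closed field $k$ of characteristic zero, and fix an embedding of $\overline{\Q}\subseteq k$ into $\mathbb{C}$. Our conventions are those of \cite{EGNO}. In particular, tensor subcategories are full and closed under subquotients. For a finite tensor category $\B$, let $\Irr(\B)$ be the set of its simple objects. For $V\in\Irr(\B)$, let $P_V$ be its projective cover and $d_V:=\FPdim(V)$. The category $\B$ is {\it integral} if all $d_V$ are integers. We will use the following facts.

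(a) If $\A\subseteq\B$ is a tensor subcategory, then its {\it index} $\FPdim(\B)/\FPdim(\A)$ is an algebraic integer, and equals $1$ only if $\A=\B$ (\cite[Theorem 7.17.6, Proposition 6.3.3]{EGNO}).

(b) $\Ext^1(\one,\one)=0$ (\cite[Theorem 2.17]{EO}).

(c) If $\one$ is the only invertible object of $\B$, then the tensor functor $X\mapsto X^{****}$ is isomorphic to the identity (\cite{ENO2}), and the socle of $P_V$ is $V^{**}$ (\cite[Section 6.4]{EGNO}).

(d) $\B$ is integral if and only if it is the representation category of a finite dimensional quasi-Hopf algebra, which is then unique up to twisting (\cite[Proposition 2.6]{EO}).

\subsection{The Grothendieck algebra}
Until Subsection \ref{last}, $\B$ is an integral finite tensor category and $n:=\FPdim(\B)$. The regular object $R:=\bigoplus_V d_VP_V$ satisfies $X\otimes R\cong R\otimes X\cong\FPdim(X)R$. Let $K:=\Gr(\B)\otimes_{\Z}k$, and let $K_0$ be the $K$-bimodule with basis $\{P_V\}$. We write $[P]\in K$ for the image of $P\in K_0$.

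The {\it trivial} $K$-module is the one given by $\FPdim$. The central idempotent $e:=[R]/n$ acts by $1$ on it and by $0$ on the other simple modules. Call $w\in\Gr(\B)$ {\it effective} if it is the class of an object. The eigenvalues of such an element on a finite dimensional $K$-module are algebraic integers, and all their conjugates have absolute value at most $\FPdim(w)$.

Set $(X,P):=\dim\Hom(X\otimes P,\one)$. Since $(V^*,P)=\dim\Hom(P,V)$, this is a perfect pairing $K\times K_0\to k$ with dual bases $\{V^*\}$, $\{P_V\}$. Using the natural isomorphisms
\begin{equation}\label{rot}
\Hom(Z\otimes Y,\one)\cong\Hom(Z,Y^*)\cong\Hom(Y^{**}\otimes Z,\one),
\end{equation}
we get
\begin{equation}\label{pair}
\begin{gathered}
(xy,P)=(x,yP),\qquad (x,Py)=(y^{**}x,P),\\
(x,R)=\FPdim(x),\qquad ([R],P)=\FPdim(P).
\end{gathered}
\end{equation}
In particular, $[R:V^*]=\FPdim(P_V)$.

\begin{lemma}\label{gen}
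(i) Let $I\subseteq\Irr(\B)$ contain $\one$ and all composition factors of $X\otimes Y$ for $X,Y\in I$. If $X\in I$ and $V\in\Irr(\B)\setminus I$, then $X\otimes V$ has no composition factor in $I$. The objects with all composition factors in $I$ form a tensor subcategory.

(ii) Let $w$ be effective, and suppose that no proper tensor subcategory of $\B$ contains all simple objects occurring in $w$. Then $\FPdim(w)$ is an eigenvalue of multiplicity one of $w$ on $K$. Hence it is not an eigenvalue of $w$ on a nontrivial simple $K$-module.
\end{lemma}

\begin{proof}
(i) For $x\in\Gr(\B)$ write $x=x'+x''$, with $x'$ supported on $I$ and $x''$ on its complement. From $X[R]=d_X[R]$ we get $X[R]'+(X[R]'')'=d_X[R]'$. Applying $\FPdim$ gives $(X[R]'')'=0$. This proves the first claim, since every simple object occurs in $R$. As $\one$ occurs in $X\otimes X^*$, the finite set $I$ is stable under duality, and the second claim follows.

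(ii) By (i), every simple object occurs in $(1+w)^N$ for large $N$. The matrix of left multiplication by $(1+w)^N$ then has positive entries, and the Frobenius-Perron theorem applies. For the last claim, note that every simple $K$-module is a composition factor of $K$.
\end{proof}

\subsection{Traces of functors}
Let $\M$ be a finite abelian category, and let $\Phi,\Psi$ be $k$-linear endofunctors of $\M$. Define
$$
H^+(\Phi):=\int^Q\Hom(Q,\Phi Q),\qquad H^-(\Psi):=\int^Q\Hom(\Psi Q,Q),
$$
where $Q$ runs over the projective objects. Thus $H^+(\Phi)$ is spanned by symbols $\langle f\rangle$, linear in $f:Q\to\Phi Q$, with relations $\langle f\circ h\rangle=\langle\Phi(h)\circ f\rangle$ for $h:Q\to Q'$, $f:Q'\to\Phi Q$. The space $H^-(\Psi)$ is described similarly. The symbol of a matrix of morphisms is the sum of the symbols of its diagonal entries, so both spaces are finite dimensional.

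The projective objects of $\End(\M)$ are the finite direct sums of functors $\Hom(Q_1,?)\otimes Q_2$ with $Q_1,Q_2$ projective. By the Yoneda lemma, composition of morphisms gives an isomorphism
\begin{equation}\label{yon}
H^+(\Hom(Q_1,?)\otimes Q_2)\cong\Hom(Q_1,Q_2).
\end{equation}
The next lemma is an elementary version of the symmetry of secondary traces (cf.\ \cite{BZN}).

\begin{lemma}\label{sym}
Suppose that $\Phi$ is projective in $\End(\M)$ and that $\Psi$ preserves projective objects. Let $c:\Psi\Phi\to\Phi\Psi$ be a natural transformation. Then the operators
$$
A\langle f\rangle:=\langle c_Q\circ\Psi(f)\rangle\ \text{ on }H^+(\Phi),\qquad
B\langle g\rangle:=\langle\Phi(g)\circ c_Q\rangle\ \text{ on }H^-(\Psi)
$$
have the same trace.
\end{lemma}

\begin{proof}
The operators are well defined by naturality of $c$. Both traces are linear in $c$, and for $\Phi=\bigoplus_i\Phi_i$ both are sums of the traces attached to the components $\Psi\Phi_i\to\Phi_i\Psi$. So we may assume that $\Phi=\Hom(Q_1,?)\otimes Q_2$. By the Yoneda lemma, $c$ is then an element of $\Hom(Q_1,\Psi Q_1)\otimes\Hom(\Psi Q_2,Q_2)$, and we may assume that $c=a\otimes b$. This means that $c_Q$ is the tensor product of $h\mapsto\Psi(h)a$ with $b$.

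For $g:\Psi Q\to Q$, let $\gamma_g$ be the operator $h\mapsto g\Psi(h)a$ on $\Hom(Q_1,Q)$. Under \eqref{yon} we have $A=\gamma_b$. On the other hand, $\Phi(g)\circ c_Q=\gamma_g\otimes b$, so $B\langle g\rangle=\tr(\gamma_g)\langle b\rangle$. By cyclicity of the trace, $\langle g\rangle\mapsto\tr(\gamma_g)$ is a well defined linear form on $H^-(\Psi)$. Hence $\tr(B)=\tr(\gamma_b)$.
\end{proof}

\subsection{The action functor}
The following lemma is an explicit form of \cite[Theorem 2.9(i)]{EG4} for the right action of $\B$ on itself. Let $P\in\B$ be projective, and let $p_V:P_V\to V$ be the projections. Since $V\otimes P$ is projective, we can choose sections $u_V:V\otimes P\to P_V\otimes P$ of $p_V\otimes\id_P$.

\begin{lemma}\label{proj}
The functor $?\otimes P$ is projective in $\End(\B)$, and the maps $f\mapsto\langle u_Vf\rangle$ give an isomorphism
$\bigoplus_V\Hom(P_V,V\otimes P)\cong H^+(?\otimes P)$.
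\end{lemma}

\begin{proof}
The sections define a morphism of exact functors
$$\bigoplus_V\Hom(P_V,?)\otimes(V\otimes P)\to\ ?\otimes P.$$
It is an isomorphism on simple objects, hence on all objects. Now use \eqref{yon}.
\end{proof}

\section{The class equation}

\subsection{The module $\V$}
For $X,Y\in\B$ set
$$
L(Y):=H^+(?\otimes Y),\qquad T(X):=H^-(X\otimes\,?).
$$
An object $Z$ acts on $L(Y)$ by $\langle f\rangle\mapsto\langle\id_Z\otimes f\rangle$, and on $T(X)$ by $\langle g\rangle\mapsto\langle g\otimes\id_Z\rangle$. A short exact sequence in $Z$ splits after tensoring with a projective object, and $\id_Z\otimes f$ and $g\otimes\id_Z$ are triangular with respect to such splittings. So the actions are additive on exact sequences. Thus $L(Y)$ is a left $K$-module and $T(X)$ is a right $K$-module. Lemmas \ref{sym} and \ref{proj}, with $c$ the associativity constraint, give
\begin{equation}\label{traces}
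\tr(X|_{L(P)})=\tr([P]|_{T(X)})\quad\text{for $X\in\B$ and $P$ projective.}
\end{equation}

\begin{definition}
Let $\V:=L(R)$, and let $t(x):=\frac1n\tr(x|_\V)$ for $x\in K$. For a simple $K$-module $E$, let $m_E$ be its multiplicity as a composition factor of $\V$.
\end{definition}

\begin{proposition}\label{V}
(i) $\dim\V=n$, and $t(X)$ is a nonnegative integer for every $X\in\B$.

(ii) For every simple $K$-module $E$ we have $m_E>0$, and $E^*$ occurs in $T(\one)$ at least $\dim E$ times.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{proj}, $\dim\V=\sum_Vd_V[R:V]=n$. Since $[R]=ne$, formula \eqref{traces} gives $t(X)=\dim(T(X)e)$.

(ii) The map $Q\mapsto\langle\id_Q\rangle$ is a bimodule map $K_0\to L(\one)=T(\one)$. It is injective, because the forms $\langle f\rangle\mapsto\tr(f|_{\Hom(Q,V)})$ are dual to the symbols $\langle\id_{P_V}\rangle$. By \eqref{pair}, $K_0$ is dual to the regular module on either side, up to an automorphism of $K$. So every simple left or right module occurs in $K_0$ with multiplicity at least its dimension. Finally, the surjection $R\to\one$ induces a surjection $\V\to L(\one)$.
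\end{proof}

In particular, a nonzero idempotent of $K$ acts nontrivially on $\V$.

\subsection{The projective object $S$}
By Proposition \ref{V}(i), there is a projective object
$$
S:=\bigoplus_Vt(V^*)P_V
$$
such that $(x,S)=t(x)$ for all $x\in K$. Let $s:=\FPdim(S)$.\footnote{The object $S$ plays the role of a Steinberg module. A related character for factorizable ribbon Hopf algebras appears in \cite{CW}.}

\begin{lemma}\label{S}
(i) $s=\dim e\V$ is the multiplicity of the trivial module in $\V$.

(ii) $Sy=y^{**}S$ for all $y\in K$.

(iii) Let $z\in K$ and $c_E\in k$ be such that $(z,P)=\sum_Ec_E\tr([P]|_E)$ for all $P\in K_0$. Then $m_Ez|_E=nc_E[S]|_E$ for every simple $K$-module $E$.

(iv) If $\lambda$ is an eigenvalue of $[S]$ on $E$, then $n\lambda/m_E$ is an algebraic integer.
\end{lemma}

\begin{proof}
We use \eqref{pair}. Part (i) holds since $s=([R],S)=t(ne)$. Part (ii) holds since $(x,Sy)=t(y^{**}x)=t(xy^{**})=(x,y^{**}S)$.

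(iii) For all $x\in K$ we have
$$
\sum_Em_E\tr(zx|_E)=nt(zx)=n(z,xS)=n\sum_Ec_E\tr(x[S]|_E).
$$
The claim follows because $K\to\bigoplus_E\End(E)$ is surjective.

(iv) Apply (iii) to $z=\sum_V\tr([P_V]|_E)V^*$. It shows that $n\lambda/m_E$ is an eigenvalue of $z$, and the coefficients of $z$ are algebraic integers.
\end{proof}

\subsection{The class equation relative to a fusion subcategory}
Let $\A\subseteq\B$ be a fusion subcategory of index $m$. Set $R_\A:=\bigoplus_{X\in\Irr(\A)}d_XX$ and $e_\A:=[R_\A]/\FPdim(\A)$. Then $e_\A$ is an idempotent and $e_\A e=e$. By Lemma \ref{S}(ii), $e_\A$ commutes with $[S]$.

\begin{lemma}\label{sub}
(i) $\dim e_\A\V=m$.

(ii) $\dim e_\A L(P)\ge[P:\one]$ for every projective object $P$.
\end{lemma}

\begin{proof}
(i) Let $\pi$ run over the simple modules of the semisimple algebra $\Gr(\A)\otimes k$. The coefficient of $\one$ in $x\in\Gr(\A)$ is $t_0(x)=\sum_\pi f_\pi^{-1}\tr(x|_\pi)$, where $f_\pi$ are the formal codegrees of $\A$. These are positive rational numbers. Indeed, $\A$ has a spherical structure whose dimensions are the Frobenius-Perron dimensions (\cite[Propositions 8.23, 8.24]{ENO1}), and then $f_\pi=\dim(\A)/\dim(Z)$ for a simple object $Z$ of the center of $\A$ (\cite[Theorem 2.13]{O}).

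By Proposition \ref{V}(ii), on $\Gr(\A)$ we have $t(x)=\sum_\pi w_\pi\tr(x|_\pi)$ with positive rational $w_\pi$. The element $\theta:=\sum_{X\in\Irr(\A)}t(X)X^*$ of $\Gr(\A)$ satisfies $t_0(\theta x)=t(x)$, so it acts on $\pi$ by $w_\pi f_\pi$. This number is therefore a positive integer, and $w_\pi\ge f_\pi^{-1}$. Since $t(\one)=t_0(\one)=1$, equality holds for all $\pi$. Hence $t(R_\A)=1$ and $\dim e_\A\V=nt(e_\A)=m$.

(ii) Let $X\in\Irr(\A)$. By Lemma \ref{gen}(i) and semisimplicity of $\A$,
$$\dim\Hom(X\otimes P_\one,V)=[{}^*X\otimes V:\one]=\delta_{X,V},\quad V\in\Irr(\B).$$
So in Lemma \ref{proj} we may take $P_X=X\otimes P_\one$, $p_X=\id_X\otimes p_\one$ and $u_X=\id_X\otimes u_\one$. Then $X$ maps the summand $\Hom(P_\one,P)$ of $L(P)$ injectively to the summand $\Hom(P_X,X\otimes P)$. Hence $\Hom(P_\one,P)$ generates a free $\Gr(\A)\otimes k$-submodule of $L(P)$ of rank $[P:\one]$.
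\end{proof}

\begin{theorem}\label{class}
There are an effective element $\ell\in\Gr(\B)$ and integers $k_E\ge\dim E$ with the following properties.

(i) $\FPdim(\ell)=m$.

(ii) The coefficient of $V^*$ in $\ell$ is at least $[P_V:\one]$.

(iii) For every simple $K$-module $E$,
$$m_E\,\ell|_E=m\,k_E\,[S]|_E.$$
\end{theorem}

\begin{proof}
Set $\ell:=\sum_V\dim(e_\A L(P_V))V^*$, so that $(\ell,P)=\dim e_\A L(P)$ for projective $P$. Since $\FPdim(\ell)=(\ell,R)$, Lemma \ref{sub} gives (i) and (ii). Let $k_E$ be the multiplicity of $E^*$ in $T(R_\A)$. As $T(\one)$ is a direct summand of $T(R_\A)$, we have $k_E\ge\dim E$. By \eqref{traces},
$$
(\ell,P)=\frac mn\,\tr([P]|_{T(R_\A)})=\frac mn\sum_Ek_E\tr([P]|_E).
$$
So (iii) follows from Lemma \ref{S}(iii).
\end{proof}

\section{Fusion subcategories of prime index}

\subsection{An analog of Burnside's argument}
We keep the notation of Theorem \ref{class}.

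\begin{proposition}\label{burn}
Assume that $\B$ is not semisimple, that some simple object of $\B$ is not in $\A$, and that there is no tensor subcategory strictly between $\A$ and $\B$. Let $E$ be a nontrivial simple $K$-module, and let $\lambda\ne0$ be an eigenvalue of $[S]$ on $e_\A E$. Then

(i) All conjugates of $k_E\lambda/m_E$ have absolute value less than $1$.

(ii) $m_E$ and $m$ are not coprime.
\end{proposition}

\begin{proof}
(i) The objects with all composition factors in $\A$ form a proper tensor subcategory, which must be $\A$. So $\A$ is closed under extensions. Since $\B$ is not semisimple, $\Ext^1(U,\one)\ne0$ for some simple $U$, and necessarily $U\notin\A$. By Theorem \ref{class}(ii), both $\one$ and $U^*$ occur in $\ell$. Hence Lemma \ref{gen}(ii) applies to $w:=\ell+[R_\A]$.

Let $v\in e_\A E$ be an eigenvector of $[S]$ with eigenvalue $\lambda$. Then $\ell v=\xi v$, where $\xi:=mk_E\lambda/m_E$. We have $\xi\ne m$, for otherwise $wv=\FPdim(w)v$. So every conjugate $\xi'$ of $\xi$ differs from $m$. Also $|\xi'-1|\le m-1$, since $\ell-1$ is effective. Therefore $|\xi'|<m$.

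(ii) The products of $\xi/m$ with $m$ and with $m_E$ are algebraic integers. If $m$ and $m_E$ were coprime, $\xi/m$ would be a nonzero algebraic integer. But its norm has absolute value less than $1$ by (i).
\end{proof}

\subsection{The prime index theorem}
By \cite[Theorem 3.8]{EG4}, an extension of a fusion category by a fusion category is semisimple. For subcategories of prime index we obtain a statement which needs no exact sequence.

\begin{theorem}\label{index}
Let $\B$ be an integral finite tensor category with a fusion subcategory $\A$ of prime index. Then either $\B$ is semisimple, or all simple objects of $\B$ belong to $\A$.
\end{theorem}

\begin{proof}
Suppose that neither holds, and let $q$ be the index. By \ref{facts}(a), Proposition \ref{burn} applies. Every simple object occurs in $e$, so the idempotent $e_\A-e$ is nonzero. By Lemmas \ref{S}(i) and \ref{sub}(i), we get $0<s<q$.

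The trace of $[S]$ on $e_\A\V$ is $q\,t(R_\A\otimes S)$, a multiple of $q$. The trivial composition factors contribute $s^2$, which is not a multiple of $q$. Hence $[S]$ has a nonzero eigenvalue on $e_\A E$ for some nontrivial $E$. Since $0<m_E\le q-s$, this contradicts Proposition \ref{burn}(ii).
\end{proof}

\begin{corollary}\label{prime}
(i) An integral finite tensor category of prime dimension is semisimple.

(ii) A semisimple Hopf subalgebra of prime index in a finite dimensional nonsemisimple Hopf algebra $H$ is the coradical of $H$.
\end{corollary}

\begin{proof}
For (i), take $\A=\Vect$ and use \ref{facts}(b). For (ii), take the categories of comodules, recalling that semisimplicity and cosemisimplicity are equivalent in characteristic zero.
\end{proof}

\section{Categories of dimension $pq$ and $p^2$}

\subsection{A character vanishing on projective objects}
In a nonsemisimple pivotal category the categorical dimension vanishes on projective objects (cf.\ \cite[Theorem 2.16]{EO}). We need such a character without assuming a pivotal structure. The proof uses the rotation operators which define the Frobenius-Schur indicators \cite{NS}.

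\begin{proposition}\label{piv}
Assume that $\B$ is not semisimple, $n$ is odd, and $\one$ is the only invertible object of $\B$. Then $V^{**}\cong V$ for all simple $V$, and there is an algebra homomorphism $\psi:K\to k$ vanishing on all projective objects.
\end{proposition}

\begin{proof}
By \ref{facts}(c), there is a tensor isomorphism $\rho_X:X\to X^{****}$. Being monoidal, it satisfies $\rho_{X^{**}}=\rho_X^{**}$, so the double dual defines an action of $\Z/2$ on $\B$. Its equivariantization $\widetilde\B$ consists of pairs $(X,a)$ with $a:X\to X^{**}$ and $a^{**}a=\rho_X$. It is a pivotal finite tensor category. The dimension $\dim(X,a)$ is the trace of $a$. It defines a character of $\Gr(\widetilde\B)$ which vanishes on projective objects and takes the value $-1$ on $\sgn:=(\one,-1)$.

Let $F$ be the set of $V\in\Irr(\B)$ with $V^{**}\cong V$. Each $V\in F$ has two lifts $\widetilde V$ and $\sgn\otimes\widetilde V$. The other simple objects of $\widetilde\B$ lift the sums $V\oplus V^{**}$, $V\notin F$, and are fixed by $\sgn$. Let $K^-$ be the quotient of $\Gr(\widetilde\B)$ by the ideal of elements fixed by multiplication by $\sgn$. Let $K_0^-$ be the analogous quotient of the group of virtual projective objects. Their $\Z$-bases are $\{\widetilde V\}$ and $\{P_{\widetilde V}\}$, $V\in F$. The form
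$$
\tau(P):=\dim\Hom_{\widetilde\B}(P,\one)-\dim\Hom_{\widetilde\B}(P,\sgn)
$$
is defined on $K_0^-$, and $\tau(\widetilde V^*P_{\widetilde U})=\delta_{V,U}$.

Choose a lift $\widetilde R=(R,a)$ of $R$. We claim that
\begin{equation}\label{limit}
\lim_{j\to\infty}\tau(\widetilde R^{\otimes 2^j})=1/n\quad\text{in }\Z_2.
\end{equation}
Let $N=2^j$ and $W=\Hom_\B(R^{\otimes N},\one)$, a space of dimension $n^{N-1}$. Let $C$ be the operator on $W$ given by \eqref{rot} with $Y=R$, followed by composition with $a\otimes\id$. Then $C^N(f)=f^{**}\circ a^{\otimes N}$. So $C^N$ is an involution with $(-1)$-eigenspace $W^-=\Hom_{\widetilde\B}(\widetilde R^{\otimes N},\sgn)$, and
$$\tau(\widetilde R^{\otimes N})=n^{N-1}-2\dim W^-.$$
By \ref{facts}(d), $\B$, $R$ and $a$ are defined over a finitely generated subfield $k_0\subseteq k$, and so is $C$ for every $N$. The eigenvalues of $C$ on $W^-$ are primitive roots of unity of order $2N$. Hence $\dim W^-$ is divisible by $[k_0(\zeta_{2N}):k_0]$. This degree is a power of $2$ which tends to infinity, since $k_0\cap\overline\Q$ is a number field. As $n^N\to1$ in $\Z_2$, this proves \eqref{limit}.

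Let $x\in K^-$ be the class of $\widetilde R$. Modulo $2$, the class of an object in $K^-$ depends only on its underlying object of $\B$. Hence $Yx\equiv\FPdim(Y)x$ for $Y\in\widetilde\B$, and $x^2\equiv x$. Also $x\not\equiv0$, since $\sum_{V\in F}[R:V]d_V\equiv n$ modulo $2$. Let $\epsilon\in\Z_2[x]$ be the idempotent congruent to $x$. The left ideal of $K^-\otimes\Z_2$ generated by $\epsilon$ has rank one, so $y\epsilon=\chi(y)\epsilon$ for a ring homomorphism $\chi:K^-\otimes\Z_2\to\Z_2$.

The number $\chi(x)$ is odd, and $x^{2^j-1}\to\chi(x)^{-1}\epsilon$. So $\widetilde R^{\otimes2^j}$ tends to $Q:=\chi(x)^{-1}\epsilon\widetilde R$ in $K_0^-\otimes\Z_2$, and $\chi([Q])=1$. By \eqref{limit}, $\tau(yQ)=\chi(y)/n$ for all $y$. Thus $nQ=\sum_{V\in F}\chi(\widetilde V^*)P_{\widetilde V}$, and
$$
\sum_{V\in F}\chi(\widetilde V^*)\chi(P_{\widetilde V})=n=\sum_{V\in\Irr(\B)}d_V\FPdim(P_V).
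$$

The ring $\chi(K^-)$ is an order in a number field, which we embed in $\overline\Q$. Then $|\chi(Y)|\le\FPdim(Y)$ for all $Y\in\widetilde\B$. The last equation therefore forces $F=\Irr(\B)$, and $|\chi(Y)|=\FPdim(Y)$ for all simple and all indecomposable projective $Y$. For simple $Y\in\widetilde\B$ set $\omega(Y):=\chi(Y)/\FPdim(Y)$. By the equality case of the triangle inequality, $\omega$ equals $\omega(Y)\omega(Y')$ on the composition factors of $Y\otimes Y'$, and is constant on those of $P_Y$. Since $\omega(\sgn)=-1$, the number $\psi(V):=\dim(\widetilde V)/\omega(\widetilde V)$ does not depend on the lift of $V$. This defines the required homomorphism.
\end{proof}

\subsection{Minimal categories}
Let us say that $\B$ is {\it minimal} if it is not semisimple and its only tensor subcategories are $\Vect$ and $\B$. Then $\one$ is the only invertible object, since the invertible objects span a fusion subcategory. So $d_V\ge2$ for $V\ne\one$. By \ref{facts}(b), there is a nonprojective simple object $U\ne\one$. In particular, $r:=|\Irr(\B)|\ge2$, we have $0<s<n$, and Proposition \ref{burn} applies to $\A=\Vect$.

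\begin{lemma}\label{bound}
Let $\B$ be minimal, and let $p$ be a prime. Suppose that the character of the regular $K$-module is a sum $\Theta_0+\Theta_1+\dots+\Theta_c$ of characters of $K$-modules (where $\Theta_0$ may be zero). Suppose that for $i\ge1$ the character $\Theta_i$ has a nontrivial constituent, and $\Theta_i(\one)d_V-\Theta_i(V)\in p\Z$ for all simple $V$. Then $d_V\ge cp/r$ for all simple $V\ne\one$.
\end{lemma}

\begin{proof}
Let $V\ne\one$. All the numbers $\Theta_i(\one)d_V-\Theta_i(V)$ have nonnegative real part. For $i\ge1$ they are positive by Lemma \ref{gen}(ii), hence at least $p$. Their sum is $rd_V-\tr(V|_K)$, and $\tr(V|_K)\ge0$.
\end{proof}

\subsection{Two distinct primes}

\begin{lemma}\label{count}
If $\B$ is minimal and $n=pq$ for distinct primes $p,q$, then $[S]$ is invertible in $K$.
\end{lemma}

\begin{proof}
Consider the pairs $(E,\lambda)$, where $E$ is a simple $K$-module and $\lambda$ is an eigenvalue of $[S]$ on $E$, listed with multiplicities. Give such a pair the weight $m_E$. The weights are positive and their sum is $pq$.

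Fix a prime $\mathfrak p$ over $p$ in the ring of algebraic integers, and let $\Lambda_p$ consist of the pairs with $m_E\lambda\notin\mathfrak p$. Choose $j>0$ such that $\lambda^j\equiv1$ modulo $\mathfrak p$ for all eigenvalues $\lambda\notin\mathfrak p$. Since $\sum m_E\lambda^j=pq\,t(S^{\otimes j})$, the total weight of $\Lambda_p$ is divisible by $p$. Define $\Lambda_q$ in the same way.

Every pair in $\Lambda_q\setminus\Lambda_p$ has weight divisible by $p$. For trivial $E$ this holds because $m_E=\lambda=s$. For nontrivial $E$ it follows from Proposition \ref{burn}(ii), since $\lambda\ne0$ and $q\nmid m_E$. So the weight of $\Lambda_p\cup\Lambda_q$ is divisible by $p$, and by symmetry also by $q$. This union contains the trivial pair, as $0<s<pq$. Hence it contains all pairs, and no $\lambda$ is zero.
\end{proof}

\begin{proposition}\label{pq}
There is no minimal category of dimension $pq$ for distinct primes $p,q$.
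\end{proposition}

\begin{proof}
If $n$ is odd, then $\psi([S])=0$ by Proposition \ref{piv}, which contradicts Lemma \ref{count}. So let $n=2q$. By Lemma \ref{count} and Proposition \ref{burn}(ii), for every nontrivial $E$ the number $m_E$ is even or equal to $q$.

We first show that every simple $K$-module $E$ has dimension one. We may assume that $E$ is nontrivial. If $m_E=q$, this follows from $m_E\dim E<2q$. Otherwise $m_E$ is prime to $q$. Let $\lambda$ be an eigenvalue of $[S]$ on $E$, and set $\mu:=2\lambda/m_E\ne0$. By Lemma \ref{S}(iv), $q\mu$ is an algebraic integer. So is $m_E\mu$, and hence so is $\mu$. By Proposition \ref{burn}(i), all conjugates of $\mu$ have absolute value less than $2/k_E$. Thus $k_E=1$, and $\dim E=1$. We will therefore identify simple $K$-modules with homomorphisms $\chi:K\to k$.

Suppose that $s=q$. The multiplicities of the nontrivial $\chi$ add up to the odd number $q$, so there is exactly one such $\chi$. The form $t(xy)=(x,yS)$ is nondegenerate by Lemma \ref{count}, and $t$ vanishes on the radical of $K$. Hence $K$ is semisimple, and $\Irr(\B)=\{\one,V\}$. Comparing $R$ with $S$ gives
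$$q=n-s=(d_V-t(V^*))\FPdim(P_V).$$
So $\FPdim(P_V)=q$, and $n>d_Vq\ge2q$, a contradiction.

Now suppose that $s\ne q$. Fix a prime $\mathfrak q$ over $q$. Let $\Sigma$ be the set of $\chi$ such that $m_\chi\ne q$ and $\chi\equiv\FPdim$ modulo $\mathfrak q$ on $\Gr(\B)$. We have $\sum_\chi m_\chi\chi=2qt$, and distinct ring homomorphisms to a field are linearly independent. So $\sum_{\chi\in\Sigma}m_\chi$ is $q$ or $2q$. In particular, $\Sigma$ contains a nontrivial element besides the trivial one. The multiplicities outside $\Sigma$ add up to $q$ or $0$, and each is even or equal to $q$. It follows that $\Sigma=\{\chi:m_\chi\ne q\}$. This set is Galois stable, since $t$ takes integer values on $\Gr(\B)$.

Lemma \ref{bound} with $\Theta_1=\sum_{\chi\in\Sigma}\chi$ now gives $d_V\ge q/r$ for all $V\ne\one$. For these $V$ we have $\FPdim(P_V)\ge2$. For a nonprojective simple $U\ne\one$ we have $\FPdim(P_U)\ge2d_U\ge4$ by \ref{facts}(c). Therefore
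$$
2q>\sum_{V\ne\one}d_V\FPdim(P_V)\ge\frac qr\bigl(2(r-2)+4\bigr)=2q,
$$
a contradiction.
\end{proof}

\subsection{The square of a prime}

\begin{proposition}\label{p2}
There is no minimal category of dimension $p^2$ for a prime $p$.
\end{proposition}

\begin{proof}
A minimal category has a simple object with $d_V\ge2$, so $n>4$. Thus $p$ is odd, and we have the homomorphism $\psi$ of Proposition \ref{piv}.

Let $\epsilon$ be an idempotent of $\Gr(\B)\otimes\Z_p$. The simple $K$-modules are defined over $\overline\Q$, so we may regard them over $\overline{\Q}_p$. Then
$$\sum_Em_E\dim(\epsilon E)=p^2t(\epsilon)\in p^2\Z_p.$$
The left side is an integer between $0$ and $p^2$, and all $m_E$ are positive. So $\epsilon$ is $0$ or $1$. Hence $\Gr(\B)/p\Gr(\B)$ is a local ring, and $V-d_V$ is nilpotent in it. Consequently, every eigenvalue of $V$ on a $K$-module is congruent to $d_V$ modulo every prime over $p$. Applying this to $\psi$, we find that $\FPdim(P_V)=pb_V$ for positive integers $b_V$. Thus
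\begin{equation}\label{sum}
\sum_Vd_Vb_V=p.
\end{equation}

The character of the regular $K$-module is integer valued, and contains $\FPdim$ once by Lemma \ref{gen}(ii). Write it as $\FPdim+\Theta_1+\dots+\Theta_c$, where each $\Theta_i$ is the sum of a Galois orbit of nontrivial irreducible characters, with repetitions among the $\Theta_i$ allowed. By the above congruence and Lemma \ref{bound}, $d_V\ge cp/r$ for $V\ne\one$. So \eqref{sum} gives
$$c\sum_{V\ne\one}b_V<r.$$
Since the sum has $r-1\ge1$ terms, we get $c=1$ and $b_V=1$ for all $V\ne\one$.

Since $c=1$, the character $\Theta_1$ is the sum of the conjugates of $\psi$. So $K$ has $r$ distinct homomorphisms to $k$, and all but $\FPdim$ vanish on projective objects. It follows that $[P_V]=\FPdim(P_V)[R]/p^2$. Using $[R:U^*]=pb_U$, we obtain for $V\ne\one$
$$[P_V:V]=1,\qquad[P_V:\one]=b_\one>0.$$
But the socle of $P_V$ is $V^{**}\cong V$, by \ref{facts}(c) and Proposition \ref{piv}. So the first equality forces $P_V=V$, which contradicts the second.
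\end{proof}

\subsection{The classification}\label{last}
We now drop the assumption that $\B$ is integral. Recall that a Taft algebra of dimension $p^2$ is generated by a grouplike element $g$ and an element $x$ with $\Delta(x)=x\otimes1+g\otimes x$, subject to $g^p=1$, $x^p=0$, $gx=\zeta xg$, where $\zeta$ is a primitive $p$-th root of unity.

\begin{theorem}\label{main}
Let $\B$ be a nonsemisimple finite tensor category over $k$ such that $\FPdim(\B)$ is a product of at most two primes. Then $\FPdim(\B)=p^2$ for a prime $p$, and $\B$ is tensor equivalent to the representation category of a Taft algebra.
\end{theorem}

\begin{proof}
Assume first that $\B$ is integral. By Corollary \ref{prime}(i) and Propositions \ref{pq} and \ref{p2}, $\B$ is not minimal. So by \ref{facts}(a) it has a tensor subcategory $\A$ of prime dimension $p$ and of prime index. By Corollary \ref{prime}(i), $\A$ is a fusion category. Hence its simple objects are invertible and form a group of order $p$ (\cite[Corollary 8.30]{ENO1}). By Theorem \ref{index}, these are all the simple objects of $\B$.

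By the main theorem of \cite{EG3}, a nonsemisimple category with this property either has dimension $p^3$ or $32$, or is $\Rep(H)$ for a Hopf algebra $H$. Only the last case is possible here. Then $H^*$ is pointed, has $p$ grouplike elements, and is not a group algebra. So it contains a Taft algebra of dimension $p^2$ (\cite{St}). By \ref{facts}(a), $H^*$ equals this subalgebra. Since Taft algebras are self-dual, $H$ is a Taft algebra.

Now let $\B$ be arbitrary. If an object has integer dimension, then so do its composition factors, because all conjugates of $d_V$ have absolute value at most $d_V$. Hence the objects of integer dimension form an integral tensor subcategory $\B'$. It contains $\bigoplus_VV\otimes P_V$, whose dimension is $\FPdim(\B)$. So it contains $P_\one$ and is not semisimple. By \ref{facts}(a), the integer $\FPdim(\B')$ divides $\FPdim(\B)$. By the integral case it is the square of a prime, and therefore $\B'=\B$.
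\end{proof}

Combining this with the classification of fusion categories of these dimensions (\cite{EGO}, \cite[Proposition 8.32]{ENO1}) and with \ref{facts}(d), we obtain the following.

\begin{corollary}
Let $p\le q$ be primes.

(i) A finite tensor category of dimension $pq$ is a group-theoretical fusion category, or a Tambara-Yamagami category (for $p=2$), or the representation category of a Taft algebra (for $p=q$).

(ii) If $p<q$, every quasi-Hopf algebra of dimension $pq$ is semisimple and group-theoretical.

(iii) Every nonsemisimple quasi-Hopf algebra of dimension $p^2$ is twist equivalent to a Taft algebra. \qed
\end{corollary}

The count in Lemma \ref{count} uses that $n$ has only two prime factors, and we do not know the answer to the following question. For quasitriangular Hopf algebras the answer is positive \cite{BYZ}.

\begin{question}
Is every finite tensor category over $k$ whose Frobenius-Perron dimension is a square-free integer semisimple?
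\end{question}

\end{document}
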